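\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\tp}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Ann}{\mathrm{Ann}\,}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newtheorem{thm}{Theorem}[section]
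\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{parag}{}[section]

\begin{document}
\title{Evaluation modules over Yangians and minimal $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a complex simple Lie algebra not of type $A$. We determine all simple
$\g$-modules, with no finiteness or weight assumption, on which the Yangian $Y(\g)$ acts by
evaluation, $J(x)=cx$. We identify Drinfeld's cubic obstruction to such an action with the
generators of degree three in the minimal finite $W$-algebra. This turns the obstruction into a
quadratic matrix identity for a smaller Lie algebra. The annihilator of a simple evaluation
module either contains the annihilator of a cominuscule generalized Verma module or belongs to
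an explicit finite list. For $G_2$, $F_4$, and $E_8$ there are exactly four, five, and three
annihilators.
\\[12pt]
{\small \underline{Key words}: Yangian, evaluation homomorphism, primitive ideal,
generalized Verma module, finite $W$-algebra.\\
\underline{AMS classification codes}: 17B37, 17B35, 17B08}
\end{abstract}

\section{Introduction}
The simplest representations of the current algebra $\g[t]$ of a simple Lie algebra $\g$ are
obtained from $\g$-modules by evaluation at a point $t=c$. The Yangian $Y(\g)$ is a deformation
of $\U(\g[t])$ in which the elements $xt$ are replaced by generators $J(x)$. We call a
$\g$-module an {\em evaluation module} if it survives this deformation, that is, if the formula
$J(x)=cx$ makes it a $Y(\g)$-module. Such a module yields Lax operators whose entries are
polynomials in the generators of $\g$, and hence integrable spin chains with symmetry $\g$.

The problem of finding the evaluation modules goes back to the paper in which Yangians were
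introduced, \cite{Dr}. In type $A$ it can be bypassed, since a quadratic expression for $J(x)$
gives a homomorphism $Y(\g)\to\U(\g)$ which is the identity on $\g$. In the other types there is
no such homomorphism. The evaluation modules are those annihilated by a certain ideal
$\I\subset\U(\g)$ with cubic generators, so the problem is to find the primitive spectrum of the
algebra $\E(\g)=\U(\g)/\I$.

Drinfeld gave a list of finite dimensional simple evaluation modules, \cite[Theorem 7]{Dr}; see
also \cite{GRW,Mac}. In infinite dimensions, as far as we know, only constraints and examples
have been available. For orthogonal and symplectic algebras, polynomial constraints that lead to
Lax operators of degree one and two were studied in \cite{IKK,KK1}, and their highest weight
solutions in \cite{KK2}. Yangian actions on cominuscule generalized Verma modules appear in
\cite{FKT} for classical $\g$ and, in a gauge theoretic setting, in \cite{CGY}. Further examples
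are suggested by geometry: some small nilpotent orbit closures are slices in the affine
Grassmannian, \cite{AH}, and such slices are quantized by quotients of Yangians, \cite{KWWY}.
These constructions do not tell whether anything is missing. In the present paper we give the
complete answer for every $\g$ not of type $A$.

Our first result describes $\E(\g)$ after inverting a long root vector. Let $\kk$ be the
centralizer of the corresponding $sl(2)$-triple. The localized algebra is the tensor product of
an algebra of differential operators and the quotient of $\U(\kk)$ by a single matrix identity,
which says that the symmetrized square of the matrix of generators is scalar
(Theorem \ref{structure}). The reason is that the cubic generators of $\I$ become the
generators of degree three in Premet's presentation of the minimal $W$-algebra, \cite{Pr}.
A similar use of the minimal reduction, for the quadratic generators of the Joseph ideal, was
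made in \cite{AM}. The quotient we obtain is a finite counterpart of the collapsing of affine
$W$-algebras, \cite{AKMPP}.

Our second result is the classification (Theorem \ref{main}). In types $D_n$, $E_6$, and $E_7$
every simple evaluation module is annihilated by the annihilator of a cominuscule generalized
Verma module. In types $B_n$ and $C_n$ there are $n-1$ additional annihilators. In types $G_2$,
$F_4$, and $E_8$ there are four, five, and three annihilators altogether. Matrix identities are
treated by applying them to highest weight vectors, as is done for generalized Verma modules in
\cite{DM,OO}. The finite dimensional part of the answer is Drinfeld's list, and we claim no
novelty for it. Yangian actions in which $J(x)$ is not proportional to $x$ are not considered
here.

As applications, we characterize the evaluation modules attached to the minimal nilpotent orbit
and realize $Y(F_4)$ and $Y(E_8)$ by differential operators in $11$ and $46$ variables.

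Sections \ref{sEv} and \ref{sW} contain the necessary material on evaluation modules and on the
minimal $W$-algebra. The two subjects are related in Section \ref{sRed}. The classification is
proved in Section \ref{sCl}, and Section \ref{sApp} contains the applications. In Appendix we
solve the quadratic identity for orthogonal and symplectic matrices.

\section{Evaluation modules}
\label{sEv}
\begin{parag}
Throughout the paper $\g$ is a complex simple Lie algebra not of type $A$; we regard $B_2$ as
$C_2$. We fix a triangular decomposition $\g=\n^-\oplus\h\oplus\n^+$ and number the simple roots
$\al_i$ and fundamental weights $\om_i$ as in Bourbaki. The highest root is denoted by $\theta$,
and the invariant form is normalized by $(\theta,\theta)=2$. Root vectors satisfy
$(e_\gm,e_{-\gm})=1$. We write $\U=\U(\g)$, and $\U_d$ for the elements of degree at most $d$.

For a semisimple Lie algebra $\s$ with a fixed non-degenerate invariant form, we identify
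polynomial functions on $\s$ with $S(\s)$ and denote by $\sym\colon S(\s)\to\U(\s)$ the
symmetrization. The simple module of highest weight $\la$ is denoted by $L(\la)$. By Duflo's
theorem, \cite{Du}, every primitive ideal of $\U(\s)$ is the annihilator of some $L(\la)$.
We will use the following standard lemma; for its first part, cf. \cite[Lemma 4.3]{DM}.
\begin{lemma}
\label{hw}
Let $S\subset\U(\s)$ be a submodule for the adjoint action, with zero weight space $S_0$.
\begin{enumerate}
\item $S$ annihilates a cyclic module if it annihilates a generator.
\item $S$ annihilates $L(\la)$ if and only if $S_0$ annihilates the highest weight vector $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Invariance of $S$ gives $S\,\U(\mathfrak a)=\U(\mathfrak a)S$ for every Lie subalgebra
$\mathfrak a\subset\s$. This proves 1. It also shows that the submodule $SL(\la)$ is obtained from
$Sv$ by applying negative root vectors. Its $\la$-weight space is therefore $S_0v$, and 2 follows.
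\end{proof}
\end{parag}

\begin{parag}
The Yangian $Y(\g)$, \cite{Dr}, \cite[Definition 2.1]{GRW}, is generated by $\U$ and elements
$J(x)$, linear in $x\in\g$, subject to the relations $[x,J(y)]=J([x,y])$ and
\begin{equation}
\label{Yrel}
[J(x),J([y,z])]+[J(y),J([z,x])]+[J(z),J([x,y])]=\tfrac14\,\sym(\phi_{x,y,z}).
\end{equation}
Here $\phi_{x,y,z}$ is the cubic polynomial $p\mapsto\bigl([x,p],[[y,p],[z,p]]\bigr)$ on $\g$.
The elements of $\g$ are primitive for the comultiplication, and
\begin{equation}
\label{coprod}
J(x)\longmapsto J(x)\tp1+1\tp J(x)+\tfrac12[x\tp1,\Omega],
\end{equation}
where $\Omega\in\g\tp\g$ is the Casimir tensor.

By the Jacobi identity, the left-hand side of (\ref{Yrel}) vanishes for $J(x)=cx$, whatever
$c\in\C$ is. Let $X\subset\U_3$ be the span of the right-hand sides. Put $\I=\U X=X\U$ and
$\E(\g)=\U/\I$. Then the evaluation modules are exactly the $\E(\g)$-modules.
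\begin{lemma}
\label{X}
The $\g$-module $X$ is simple, and $\Lambda^2\g\simeq\g\oplus X$. The largest eigenvalue of the
coroot $\theta^\vee$ on $X$ is $3$.
\end{lemma}
\begin{proof}
Let $D_1,D_2,D_3$ denote $\ad p$ acting on the three arguments of the form $(x,[y,z])$. The sum
$D_1+D_2+D_3$ annihilates this form, and it divides $D_1^3+D_2^3+D_3^3-3D_1D_2D_3$. Hence
$$
\phi_{x,y,z}(p)=-\tfrac13\sum_{\mathrm{cyclic}}\bigl((\ad p)^3x,[y,z]\bigr).
$$
Since $H_2(\g)=0$, the elements $\sum_{\mathrm{cyclic}}x\wedge[y,z]$ span the kernel of the
bracket $\Lambda^2\g\to\g$. Thus $X$ is a quotient of that kernel. Outside type $A$ the kernel is
simple of highest weight $2\theta-\al$, where $\al$ is the only simple root not orthogonal to
$\theta$, \cite{Ko}. We have $\langle2\theta-\al,\theta^\vee\rangle=3$.

It remains to check that $X\not=0$. Let $x,y,z$ be root vectors for $\bt$, $\gm$, $-\bt-\gm$.
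Then $\phi_{x,y,z}$ restricts on $\h$ to a non-zero multiple of $\bt\gm(\bt+\gm)$.
\end{proof}
\end{parag}

\begin{parag}
\label{ssGVM}
A node $i$ is called {\em cominuscule} if $\al_i$ enters $\theta$ with coefficient one. Such a
node defines a decomposition $\g=\uf^-\oplus\lf\oplus\uf$, where $\lf$ is a Levi subalgebra with
one dimensional center and $\uf$ is an abelian subalgebra, simple as an $\lf$-module. For
$a\in\C$ consider the generalized Verma module
$$
V_{i,a}=\U\tp_{\U(\lf\oplus\uf)}\C_{a\om_i}\simeq S(\uf^-).
$$
The next proposition contains the examples of \cite{Dr} and their analytic continuation.
\begin{propn}
\label{examples}
The ideal $\I$ annihilates $V_{i,a}$ for every cominuscule $i$ and every $a\in\C$. It also
annihilates $L(\om_j)$ whenever $\langle\om_j,\theta^\vee\rangle=1$.
\end{propn}
\begin{proof}
The $\lf$-invariants in $\Lambda^2\g$ form a line, contained in $\uf\tp\uf^-$. Those in $\g$ also
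form a line. By Lemma \ref{X}, there are no $\lf$-invariants in $X$. Let $v$ be the highest weight
vector of $L(a\om_i)$. The coefficient of $v$ in $rv$ is an $\lf$-invariant functional of
$r\in X$, so it vanishes. By Lemma \ref{hw}, $XL(a\om_i)=0$.

For irrational $a$ the module $V_{i,a}$ is simple, as the eigenvalue of the Casimir operator
excludes singular vectors. Thus $X$ annihilates the generator of $V_{i,a}$ for such $a$. The
action on $S(\uf^-)$ is polynomial in $a$, so the same is true for all $a$, and Lemma \ref{hw}
applies.

If $\langle\om_j,\theta^\vee\rangle=1$, then the eigenvalues of $\theta^\vee$ on $L(\om_j)$ lie
in $\{-1,0,1\}$. The highest weight vector of $X$ raises them by $3$ and hence acts by zero.
\end{proof}
\end{parag}

\section{The minimal $W$-algebra}
\label{sW}
\begin{parag}
Consider the $sl(2)$-triple $e=e_\theta$, $h=\theta^\vee$, $f=e_{-\theta}$, and the grading
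$\g=\oplus_{k=-2}^2\g(k)$ by the eigenvalues of $\ad h$. We have $\g(0)=\C h\oplus\kk$, where the
centralizer $\kk$ of the triple is semisimple, with Cartan subalgebra $\tf=\h\cap\kk$. The space
$F=\g(1)$ is a simple $\kk$-module with the invariant symplectic form
$\langle u,v\rangle=(f,[u,v])$. Its $\tf$-weights are non-zero and have multiplicity one. We
denote this representation by $\pi$ and put $\dim F=2s$. The pairs $(\kk,F)$ are as follows.
$$
\begin{array}{c|ccccccc}
\g& sp(2n)& so(N),\ N\geq7& G_2&F_4&E_6&E_7&E_8\\ \hline
\kk& sp(2n-2)& sl(2)\oplus so(N-4)& sl(2)& sp(6)& sl(6)& so(12)& E_7\\
F& \C^{2n-2}& \C^2\tp\C^{N-4}& S^3\C^2& L(\om_3)& L(\om_3)& L(\om_6)& L(\om_7)\\
s& n-1& N-4& 2&7&10&16&28
\end{array}
$$
The minimal nilpotent orbit has dimension $2s+2$. Its closure is the associated variety of
exactly one completely prime primitive ideal, called the Joseph ideal, \cite{Jo}.
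\end{parag}

\begin{parag}
Let $\n=\g(-1)\oplus\C f$. The minimal $W$-algebra is
$$
H=\bigl(\U/\U(f-1)\bigr)^{\ad\n}.
$$
It carries the Kazhdan filtration $\{H^d\}$, in which $\g(k)$ has degree $k+2$. It also carries the
adjoint action of $\kk$ and the involution $\sigma$ induced by $(-1)^k$ on $\g(k)$. Let
$\{z_j\}$ and $\{z^*_j\}$ be bases of $\g(-1)$ with $[z_j^*,z_l]=\delta_{jl}f$, and let
$x\mapsto x^\sharp$ be the orthogonal projection $\g(0)\to\kk$.
\begin{thm}[{\cite[Section 2 and Theorem 1.1]{Pr}}]
\label{P1}
There is a $\kk$-equivariant injective linear map $\Theta\colon\kk\oplus F\to H$ with the
following properties.
\begin{enumerate}
\item $H^2=\C\oplus\Theta(\kk)$ and $H^3=H^2\oplus\Theta(F)$. The involution $\sigma$ equals $1$
on $H^2$ and $-1$ on $\Theta(F)$. For $x\in\kk$, the difference $\Theta_x-x$ is represented by a
polynomial of degree at most two in elements of $\g(-1)$.
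\item $H$ is generated by $\Theta(\kk)$, $\Theta(F)$, and a central element $C$, with the defining
relations $[\Theta_x,\Theta_y]=\Theta_{[x,y]}$ for $x\in\kk$, $y\in\kk\oplus F$, and
\begin{equation}
\label{Prel}
2[\Theta_u,\Theta_v]=\langle u,v\rangle\,(C-C_\kk-c_0)+
\sum_{j=1}^{2s}\bigl(\Theta_{[u,z_j]^\sharp}\Theta_{[v,z_j^*]^\sharp}+
\Theta_{[v,z_j^*]^\sharp}\Theta_{[u,z_j]^\sharp}\bigr)
\end{equation}
for $u,v\in F$. Here $C_\kk$ is the Casimir element of $\Theta(\kk)$ and $c_0$ is a constant.
\end{enumerate}
\end{thm}
\noindent
In \cite{Pr} the triple is attached to a long simple root, which is conjugate to $\theta$.
\end{parag}

\begin{parag}
Split $\g(-1)$ into two Lagrangian subspaces spanned by root vectors, and let $z_1,\ldots,z_s$ be
a basis of the first one. Let $\Gamma$ be the quotient of $\U$ by the left ideal generated by the
second one and by $f-1$. It is a free right $H$-module with the basis
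$h^kz_1^{k_1}\ldots z_s^{k_s}$, so that
$$
\Gamma=\C[h,z_1,\ldots,z_s]\tp H.
$$
Let $\A$ be the algebra of operators on the first factor generated by $h$, $z_j$,
$\partial/\partial z_j$, and $\Delta^{\pm1}$, where $\Delta$ is the shift $h\mapsto h+1$. Let
$\tau$ be the involution of $\A$ that fixes $h$ and changes the signs of the other generators.
Its fixed subalgebra $\D=\A^\tau$ is the algebra of differential operators on
$(\C^\times\times\C^s)/\{\pm1\}\simeq\C^\times\times\C^s$.
\begin{thm}[{\cite[Section 5 and Theorem 1.2]{Pr}}]
\label{P2}
The action on $\Gamma$ identifies the localization $\U[f^{-1}]$ with
$(\A\tp H)^{\tau\tp\sigma}$. The map
$$
I\longmapsto\tilde I=\U\cap(\A\tp I)
$$
is a bijection from the primitive ideals of $H$ onto the primitive ideals of infinite codimension
in $\U$. The Gelfand--Kirillov dimension of $\U/\tilde I$ exceeds that of $H/I$ by $2s+2$. The
associated variety of $\tilde I$ is the closure of the minimal orbit if and only if $I$
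is the annihilator of a finite dimensional simple module $N$. In that case $\U/\tilde I$ has
Goldie rank $\dim N$.
\end{thm}
\noindent
By Theorem \ref{P1}, the ideal of $H$ generated by $\Theta(\kk)$ has codimension one. By
Theorem \ref{P2}, it corresponds to the Joseph ideal.
\end{parag}

\section{Drinfeld's obstruction and a quadratic identity}
\label{sRed}
\begin{parag}
Symmetrizing the entries of the matrix function $x\mapsto\pi(x)^2$ on $\kk$, we obtain an element
of $\U(\kk)\tp\End(F)$. We are going to impose the condition that this matrix be scalar.
\begin{definition}
\label{defQ}
Let $R\subset\U(\kk)$ be the image under $\sym$ of the space of polynomials
$x\mapsto\Tr\bigl(B\pi(x)^2\bigr)$, where $B\in\End(F)$ and $\Tr\,B=0$. The algebra $\Q(\g)$ is
the quotient of $\U(\kk)$ by the ideal generated by $R$.
\end{definition}
\begin{thm}
\label{structure}
\begin{enumerate}
\item There is an isomorphism $\E(\g)[f^{-1}]\simeq\D\tp\Q(\g)$.
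\item For a primitive ideal $I\subset\U(\kk)$ containing $R$, let $\tilde I$ be the kernel of the
resulting homomorphism $\U\to\D\tp\U(\kk)/I$. The map $I\mapsto\tilde I$ is a bijection onto the
set of primitive ideals of $\U$ that have infinite codimension and contain $\I$.
\end{enumerate}
\end{thm}
\noindent
We will see that $\Q(\g)$ is a quotient of $H$, and that the notation $\tilde I$ agrees with
Theorem \ref{P2}.
\end{parag}

\begin{parag}
Let $S\subset\U$ be a simple submodule for the adjoint action. Let $-d$ be the least eigenvalue
of $\ad h$ on $S$, and let $S_-$ be the corresponding eigenspace. It is a simple $\kk$-module, and
it commutes with $\n$. So each $r\in S_-$ defines an element $\bar r\in H$.
\begin{lemma}
\label{transfer}
\begin{enumerate}
\item One has $r=\Delta^d\tp\bar r$ in $\A\tp H$. The map $r\mapsto\bar r$ is an embedding of
$\kk$-modules, and $\sigma(\bar r)=(-1)^d\bar r$.
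\item For a primitive ideal $I\subset H$, one has $S\subset\tilde I$ if and only if
$\bar S_-\subset I$.
\item If $S\subset\U_d$, then $\bar S_-\subset H^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $r$ commutes with the $z_j$, and $rh=(h+d)r$. Therefore it sends
$h^kz_1^{k_1}\ldots z_s^{k_s}\tp\eta\in\Gamma$ to $(h+d)^kz_1^{k_1}\ldots z_s^{k_s}\tp\bar r\eta$.
This gives the formula for $r$, and with it injectivity. The other assertions of 1 are clear from
the definitions.

The formula shows that $S_-\subset\tilde I$ if and only if $\bar S_-\subset I$. Since $S$ is simple
and $\tilde I$ is invariant under $\ad\g$, this proves 2.

Finally, a monomial of length $l\leq d$ and $h$-weight $-d$ has Kazhdan degree $2l-d\leq d$. This
proves 3.
\end{proof}
\end{parag}

\begin{parag}[Proof of Theorem \ref{structure}]
Apply Lemma \ref{transfer} to $S=X\subset\U_3$. By Lemma \ref{X}, we have $d=3$. Hence $\bar X_-$
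is a non-zero $\kk$-submodule of $H^3$ on which $\sigma=-1$. By Theorem \ref{P1}, it lies in
$\Theta(F)$. As $F$ is simple,
\begin{equation}
\label{key}
\bar X_-=\Theta(F).
\end{equation}

Let $K\subset H$ be the ideal generated by $\Theta(F)$. We claim that $H/K\simeq\Q(\g)$. By
Theorem \ref{P1}, $H/K$ is the quotient of $\U(\kk)[C]$ by the right-hand sides of (\ref{Prel}).
The sum over $j$ in (\ref{Prel}) is twice the symmetrization of the polynomial
$$
x\longmapsto\sum_j(x,[u,z_j])(x,[v,z_j^*])=\sum_j\bigl(\pi(x)u,z_j\bigr)\bigl(\pi(x)v,z_j^*\bigr),
\qquad x\in\kk.
$$
The tensor $\sum_jz_j\tp z_j^*$ defines a non-degenerate invariant form on $F$, which is
proportional to $\langle\,.\,,.\,\rangle$ by Schur's lemma. So this polynomial equals
$b\langle\pi(x)^2u,v\rangle$ with a constant $b\not=0$. The relations of $H/K$ thus amount to the
matrix identity
$$
2b\;\sym\bigl(\pi(x)^2\bigr)=(C_\kk+c_0-C)\tp\mathrm{id}_F.
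$$
Its trace expresses $C$ as a central element of $\U(\kk)$, and its traceless part says that
$R=0$. This proves the claim.

The ideal $\I$ is generated by $X_-$, which equals $\Delta^3\tp\Theta(F)$ by (\ref{key}). Since
$\Delta$ is invertible and $\tau(\Delta)=-\Delta$, the ideal of $(\A\tp H)^{\tau\tp\sigma}$
generated by $X_-$ is $(\A\tp K)^{\tau\tp\sigma}$. The involution $\sigma$ is trivial on $H/K$,
because this algebra is generated by $\kk$. Hence
$$
\E(\g)[f^{-1}]\simeq(\A\tp H/K)^{\tau\tp\sigma}=\D\tp\Q(\g).
$$
By (\ref{key}) and Lemma \ref{transfer}, a primitive ideal $I\subset H$ satisfies
$\tilde I\supset\I$ if and only if $I\supset K$. So statement 2 follows from Theorem \ref{P2}.
\qed
\end{parag}

\begin{parag}
The same argument applies to quadratic elements, cf. \cite{AM}.
\begin{lemma}
\label{quadr}
Let $S\subset\U_2$ be a simple submodule with $d=2$ such that $\kk$ acts non-trivially on $S_-$.
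Then every primitive ideal of infinite codimension that contains $S$ also contains $\I$. If $\kk$
is simple, there is exactly one such ideal, namely the Joseph ideal.
\end{lemma}
\begin{proof}
By Lemma \ref{transfer}, $\bar S_-$ is a non-trivial simple submodule of $\C\oplus\Theta(\kk)$. So
$\bar S_-=\Theta(\kk_1)$ for a simple ideal $\kk_1\subset\kk$. Since $[\kk_1,F]=F$, the ideal
generated by $\bar S_-$ contains $K$. If $\kk_1=\kk$, it is the ideal of codimension one that
corresponds to the Joseph ideal.
\end{proof}
\end{parag}

\section{Classification of simple evaluation modules}
\label{sCl}
\begin{parag}
For $\g$ of type $G_2$, $F_4$, or $E_8$, let $I_m\subset\U(\kk)$ denote the annihilator of the
simple $\kk$-module of dimension $m$. In the last two cases let $I_{\mathrm{Jos}}$ be the Joseph
ideal of $\U(\kk)$. For $so(2n+1)$ put
\begin{equation}
\label{laj}
\la_j=\bigl(j-n+\tfrac12\bigr)(\ve_1+\ldots+\ve_j),\qquad j=0,\ldots,n,
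\end{equation}
where $\ve_1,\ldots,\ve_n$ is the standard basis of weights. Thus $L(\la_0)$ is trivial,
$L(\la_n)$ is the spinor module, and the other $L(\la_j)$ are infinite dimensional.
\begin{thm}
\label{main}
A simple $\g$-module $M$ is an evaluation module if and only if either
$\Ann M\supset\Ann V_{i,a}$ for a cominuscule node $i$ and some $a\in\C$, or $\Ann M$ appears in
the following table.
$$
\begin{array}{c|l|l}
\g&\text{finite codimension}&\text{infinite codimension}\\ \hline
B_n,\ n\geq3&\Ann L(\la_n)&\Ann L(\la_j),\quad 2\leq j\leq n-1\\
C_n,\ n\geq2&\Ann L(\om_j),\quad 1\leq j\leq n-1&\text{none}\\
D_n,\ E_6,\ E_7&\text{none}&\text{none}\\
G_2&\Ann L(0),\ \Ann L(\om_1)&\tilde I_1,\ \tilde I_2\\
F_4&\Ann L(0),\ \Ann L(\om_4)&\tilde I_1,\ \tilde I_6,\ \tilde I_{\mathrm{Jos}}\\
E_8&\Ann L(0)&\tilde I_1,\ \tilde I_{\mathrm{Jos}}
\end{array}
$$
In particular, $\E(G_2)$, $\E(F_4)$, and $\E(E_8)$ have exactly $4$, $5$, and $3$ primitive ideals.
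\end{thm}
\noindent
The proof occupies the remainder of this section.
\end{parag}

\begin{parag}[Finite dimensional modules]
We need two known facts. Recall that a finite dimensional simple $Y(\g)$-module is called
fundamental if its highest $\g$-weight is one of the $\om_j$.
\begin{enumerate}
\item[(a)] Every finite dimensional simple $Y(\g)$-module embeds in a tensor product of fundamental
modules, its highest vector going to the product of the highest vectors. This is dual to the
statement that a suitably ordered tensor product of fundamental modules is generated by the
product of the highest vectors, \cite{TG,Ta}; see also \cite{GW}.
\item[(b)] A fundamental module of highest weight $\om_j$ is simple over $\g$ only if
$\langle\om_j,\theta^\vee\rangle=1$. This is read off from the decompositions in
\cite[Appendix A]{HKOTY}. They were established for quantum loop algebras in \cite{He,DK} and
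carry over to Yangians by \cite{GTL}; many cases go back to \cite{CP}.
\end{enumerate}
\begin{propn}
\label{fd}
A finite dimensional module $L(\la)$ is an evaluation module if and only if $\la=0$, or
$\la=a\om_i$ with $i$ cominuscule, or $\la=\om_j$ with $\langle\om_j,\theta^\vee\rangle=1$.
\end{propn}
\begin{proof}
Sufficiency follows from Proposition \ref{examples}; the case $\la=0$ is obvious. Conversely,
suppose that $L(\la)$ is a $Y(\g)$-module with $J=0$. By (a), we may take its highest vector to
be $v=v_1\tp\ldots\tp v_q$, where $v_k$ is the highest vector of a fundamental module, of weight
$\om_{i_k}$. For $q\leq1$ we are done, by (b).

Let $q\geq2$ and $k<l$. Suppose that $\bt$, $\gm$, and $\bt+\gm$ are positive roots with
$(\om_{i_k},\bt)>0$ and $(\om_{i_l},\gm)>0$. Compute $J(e_{-\bt-\gm})v$ by (\ref{coprod}) and take
the component in which the weight of the $k$-th factor is lowered by $\bt$ and that of the $l$-th
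factor by $\gm$. Omitting the other factors, it equals
$$
\tfrac12\,[e_{-\bt-\gm},e_\gm]v_k\tp e_{-\gm}v_l\not=0.
$$
This contradicts $J=0$, so there are no such roots.

If $i_k\not=i_l$, such roots exist: take $\bt=\al_{i_k}$, and let $\gm$ be the sum of the remaining
simple roots on the path from $i_k$ to $i_l$. They also exist if $i_k=i_l$ is not cominuscule,
because the nilradical of the corresponding maximal parabolic subalgebra is then non-abelian.
Hence all $i_k$ are equal to one cominuscule node.
\end{proof}
\noindent
The non-cominuscule nodes with $\langle\om_j,\theta^\vee\rangle=1$ are $j=n$ for $B_n$, $j<n$ for
$C_n$, $j=1$ for $G_2$, and $j=4$ for $F_4$. This proves Theorem \ref{main} for finite dimensional
$M$.
\end{parag}

\begin{parag}
We turn to infinite dimensional modules. Put
$$
\Lambda=\{\nu\in\tf^*\mid R\,L(\nu)=0\},\qquad I(\nu)=\Ann L(\nu)\subset\U(\kk).
$$
By Theorem \ref{structure} and Duflo's theorem, the annihilators we are looking for are the ideals
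$\tilde I(\nu)$, $\nu\in\Lambda$. The following lemma accounts for the one dimensional part of
$\Lambda$. We write $\bar\om_i$ for the restriction of $\om_i$ to $\tf$.
\begin{lemma}
\label{lines}
Let $i$ be a cominuscule node and $w$ an element of the Weyl group of $\kk$. There is
$\mu\in\tf^*$ such that, for all $a\in\C$, the weight $\nu=a\,w\bar\om_i+\mu$ lies in $\Lambda$ and
satisfies $\tilde I(\nu)\supset\Ann V_{i,a}$.
\end{lemma}
\begin{proof}
The algebra $\g$ acts on $V_{i,a}=S(\uf^-)$ by differential operators with polynomial
coefficients in the variables $y_\gm=e_{-\gm}$, where $\gm$ runs over the roots of $\uf$. This
gives a homomorphism from $\U$ to a Weyl algebra, with kernel $\Ann V_{i,a}$. It sends $e_{-\gm}$
to $y_\gm$, and $x\in\h$ to
\begin{equation}
\label{cartan}
a\om_i(x)-\sum_\gm\gm(x)\,y_\gm\partial_\gm .
\end{equation}
Split the roots of $\uf$ as $\{\theta\}\cup\Phi_1\cup\Phi_0$ according to the value of $\gm(h)$.
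The elements of $\Phi_0$ are roots of $\kk$. The roots of $\g(1)$ come in pairs
$\{\gm,\theta-\gm\}$, and exactly one member of each pair involves $\al_i$. So the $y_\gm$ with
$\gm\in\Phi_1$ span a Lagrangian subspace $\ell\subset\g(-1)$.

Consider the module over the Weyl algebra generated by a vector $\delta$ with the relations
$$
(y_\theta-1)\delta=0,\qquad y_\gm\delta=0\quad(\gm\in\Phi_1),
$$
and, for $\gm\in\Phi_0$,
$$
\partial_\gm\delta=0\quad\text{if }w\gm>0,\qquad y_\gm\delta=0\quad\text{if }w\gm<0.
$$
It is a $\g$-module annihilated by $\Ann V_{i,a}$. Let $N$ be its subspace annihilated by $f-1$
and $\ell$. This subspace is spanned by the monomials in $y_\gm$ with $w\gm>0$ and
$\partial_\gm$ with $w\gm<0$, $\gm\in\Phi_0$, applied to $\delta$. By its definition, the algebra
$H$ acts on $N$. By Proposition \ref{examples} and (\ref{key}), this action factors through
$\Q(\g)$.

For $x\in\tf$, the difference $\Theta_x-x$ is a $\tf$-invariant polynomial of degree at most two
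in $\g(-1)$. Modulo $f-1$, it is a combination of $1$ and products $z'z$ with $z\in\ell$. So it
acts on $N$ by a constant that does not depend on $a$. By (\ref{cartan}), the vector $\delta$ has
$\Theta(\tf)$-weight $a\bar\om_i+w^{-1}\mu$, where $\mu$ does not depend on $a$. All other weights
of $N$ are obtained from this one by subtracting roots $\gm$ of $\kk$ with $w\gm>0$. Hence $N$ has
a simple subquotient that is the twist of $L(\nu)$, $\nu=a\,w\bar\om_i+\mu$, by an inner
automorphism of $\kk$. Such a twist does not change the annihilator. Thus $\nu\in\Lambda$, and the
preimage $I\subset H$ of $I(\nu)$ contains the annihilator of $N$.

Now let $S$ be a simple adjoint submodule of $\Ann V_{i,a}$. Then $\bar S_-$ annihilates $N$, so
$\bar S_-\subset I$. By Lemma \ref{transfer}, $S\subset\tilde I(\nu)$. Since $\Ann V_{i,a}$ is a sum
of such submodules, the lemma follows.
\end{proof}
\noindent
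We call a line in $\tf^*$ {\em induced} if it is one of the lines given by Lemma \ref{lines}. We
will use the following observation. Suppose that $\Lambda$ lies in a finite union of points and
pairwise non-parallel lines. Then each of those lines that is parallel to some $w\bar\om_i$ is
induced.
\end{parag}

\begin{parag}[Proof of Theorem \ref{main} for classical $\g$]
For $\s=so(k)$ or $sp(k)$, let $R(\s)\subset\U(\s)$ be defined as in Definition \ref{defQ}, with
the standard representation $\C^k$ in place of $F$. The weights $\nu$ with $R(\s)L(\nu)=0$ are
found in Appendix, Proposition A.

{\em Type $C_n$.} Here $R=R(sp(2n-2))$. By Proposition A, $\Lambda$ is a union of pairwise
non-parallel lines with directions $(\pm1,\ldots,\pm1)$. These directions are the conjugates of
$\bar\om_n$, so all the lines are induced.

For $\g=so(N)$ and $(y,x)\in sl(2)\oplus so(N-4)$ we have
$$
\pi(y,x)^2=y^2\tp1+2\,y\tp x+1\tp x^2,
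$$
and $y^2$ is scalar. Hence $R$ is the sum of $R(so(N-4))$ and the product $sl(2)\cdot so(N-4)$.
Therefore $\Lambda$ consists of the line of weights of $sl(2)$, which is spanned by $\bar\om_1$,
and of the weights of $so(N-4)$ described in Proposition A.

{\em Type $D_n$.} The weights of $so(N-4)$ in question form pairwise non-parallel lines with
directions $(\pm1,\ldots,\pm1)$. Each direction is conjugate to $2\bar\om_{n-1}$ or $2\bar\om_n$.
Again $\Lambda$ is a union of induced lines.

{\em Type $B_n$.} The line of weights of $sl(2)$ is induced. By Proposition A for $so(2n-3)$, the
rest of $\Lambda$ gives $n-2$ primitive ideals. So it suffices to show that the $n-2$ distinct
ideals $\Ann L(\la_j)$, $2\leq j\leq n-1$, contain $\I$ and contain no $\Ann V_{1,a}$.

By Proposition A for $\g$ itself, they contain $R(\g)$. This is a simple module of highest weight
$2\ve_1$, so Lemma \ref{quadr} applies to it, and the ideals contain $\I$. Further,
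$\la_j+\rho$ has $j\geq2$ integer coordinates, whereas $a\om_1+\rho$ has at most one. So
$L(\la_j)$ and $V_{1,a}$ have different central characters. \qed
\end{parag}

\begin{parag}[Proof of Theorem \ref{main} for exceptional $\g$]
The form $\langle\pi(x)^2u,v\rangle$ is skew-symmetric in $u$ and $v$, so $R$ is a quotient of
$\Lambda^2F/\C$. It is non-zero, since $\pi(x)^2$ is not scalar for generic $x\in\tf$. In the five
exceptional cases $\Lambda^2F/\C$ is simple, and so $R$ is the following module.
$$
\begin{array}{c|ccccc}
\kk& sl(2)& sp(6)& sl(6)& so(12)& E_7\\ \hline
R& L(4\om_1)& L(2\om_2)& L(\om_2+\om_4)& L(\om_4)& L(\om_6)\\
\dim R&5&90&189&495&1539
\end{array}
$$

We will restrict to orthogonal subalgebras. Let $\s\simeq so(k)$ be a $\tf$-stable subalgebra of
$\kk$, with the induced positive roots. Suppose that its weight $2\ve_1$ is an extremal weight of
$R$, and that any two roots of $\kk$ with sum $2\ve_1$ are roots of $\s$. Then the extremal vector
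of $R$ lies in $\sym\,S^2(\s)$ and is a highest weight vector for $\s$. It generates the unique copy
of $L(2\ve_1)$ there, which is $R(\s)$. Hence the restriction to $\s$ of any $\nu\in\Lambda$
satisfies the equations of Proposition A. This applies to
\begin{itemize}
\item $so(3)=sl(2)$;
\item $so(5)=sp(4)\subset sp(6)$, on the first two coordinates;
\item $so(6)=sl(4)\subset sl(6)$, on any four coordinates;
\item $so(12)\subset E_7$, formed by the roots orthogonal to any given root. Here $2\ve_1$ is a sum
of two orthogonal roots and so is conjugate to $\om_6$, while the roots outside $so(12)$ have
$\ve_1$-coordinate $0$ or $\pm\frac12$.
\end{itemize}

{\em Type $G_2$.} We have $R=R(so(3))$. By Proposition A, the primitive ideals containing $R$ are
$I_1$ and $I_2$.

{\em Type $E_6$.} Write $\nu=\sum\nu_j\ve_j$. For $j<k<l<m$ put $p=\nu_j-\nu_k$, $q=\nu_k-\nu_l$,
$r=\nu_l-\nu_m$. Equations (\ref{eqA}) for $so(6)$ become
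$$
pr=0,\qquad q(p+q+r+1)=0.
$$
Let $n_j=\nu_j-\nu_{j+1}$. By the first equation, the non-zero $n_j$ are confined to two adjacent
nodes. By the second one, their sum is $-1$ as soon as one of $n_2,n_3,n_4$ is non-zero. Thus
$\Lambda$ lies in the union of $\C\om_1$, $\C\om_5$, and the four lines
$\{t\om_j-(t+1)\om_{j+1}\}$, $1\leq j\leq4$. These six lines have directions
$\ve_1,\ldots,\ve_6$, which are the conjugates of $\bar\om_1$. So they are induced.

{\em Type $E_7$.} The only copy of $L(\om_4)$ in $S^2(so(12))$ is spanned by the Pfaffians of
order four. For $j<l$, consider the subalgebra $so(4)=sl(2)\oplus sl(2)$ with roots
$\pm\ve_j\pm\ve_l$. Its Pfaffian is proportional to the difference of the two Casimir elements,
which gives the equation
$$
(\nu_j+\nu_l)(\nu_j+\nu_l+2)-(\nu_j-\nu_l)(\nu_j-\nu_l+2)=4(\nu_j+1)\nu_l=0.
$$
Hence every $\nu\in\Lambda$ has the form $(-1,\ldots,-1,t,0,\ldots,0)$. These six lines have
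directions $\ve_1,\ldots,\ve_6$, which are conjugate to $\bar\om_7$. So they are induced.

{\em Type $F_4$.} Apply Lemma \ref{quadr} to the Lie algebra $sp(6)$ and $S=R$. Here $d=2$, the
centralizer $sp(4)$ is simple, and $S_-$ is its adjoint module. So $I_{\mathrm{Jos}}$ is the only
primitive ideal of infinite codimension containing $R$.

Now let $\nu\in\Lambda$ be dominant integral. Its $so(5)$-coordinates are
$\frac12(\nu_1+\nu_2)$ and $\frac12(\nu_1-\nu_2)$. Equations (\ref{eqA}) and (\ref{eqB}) give
$\nu_2=0$ and $\nu_1\in\{0,1\}$. So $L(\nu)$ has dimension $1$ or $6$. Both modules are annihilated
by $R$, since $R$ is simple of dimension $90>36$.

{\em Type $E_8$.} Apply Lemma \ref{quadr} to $E_7$ and $S=R$. Here $d=2$, the centralizer $so(12)$
is simple, and $S_-$ is its adjoint module. Again $I_{\mathrm{Jos}}$ is the only primitive ideal of
infinite codimension containing $R$.

Let $\nu\in\Lambda$ be dominant integral. By (\ref{eqA}), its restriction to each of the above
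subalgebras $so(12)$ has the form $(t,\ldots,t,\pm t)$. So $|(\nu,\gm)|$ takes at most one non-zero
value on the roots of that subalgebra. Any two roots of $E_7$ are orthogonal to a common root, so
$|(\nu,\gm)|$ takes at most one non-zero value on all roots of $E_7$. Comparing the simple roots
with the highest root, we find $\nu=a\om_7$. The restriction of $a\om_7$ to the subalgebra $so(12)$
on the nodes $2,\ldots,7$ is $(a,0,\ldots,0)$. Hence $a=0$, and the only ideal of finite
codimension is $I_1$. This agrees with the description of the ideal generated by $R$ in
\cite{AM}.

In view of Theorem \ref{structure}, Lemma \ref{lines}, and Proposition \ref{examples}, this
completes the proof. \qed
\end{parag}

\section{Yangian actions attached to small orbits}
\label{sApp}
\begin{parag}
For the minimal orbit the answer can be stated without reference to the type of $\g$.
\begin{propn}
Let $M$ be a simple $\g$-module whose annihilator has the closure of the minimal orbit as its
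associated variety. Let $N$ be the finite dimensional simple $H$-module that corresponds to
$\Ann M$. Then $M$ is an evaluation module if and only if $N$ is simple over $\kk$. In particular,
the Joseph ideal contains $\I$.
\end{propn}
\begin{proof}
By (\ref{key}) and Lemma \ref{transfer}, $M$ is an evaluation module if and only if
$\Theta(F)N=0$. In that case $H$ acts on $N$ through a quotient of $\U(\kk)$, so $N$ is simple over
$\kk$. Conversely, if $N$ is simple over $\kk$, then the weights of $\End(N)$ lie in the root lattice
of $\kk$. The weights of $F$ do not, because $F$ is simple and has no zero weight. Hence
$\Theta(F)N=0$.
\end{proof}
\end{parag}

\begin{parag}
By Theorem \ref{P2}, the ideals $\tilde I_m$ in the table of Theorem \ref{main} are attached to the
minimal orbit and have Goldie rank $m$. They give realizations of the Yangian by $m\times m$
matrices over $\D$. The two remaining ideals are attached to the next orbit.
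\begin{propn}
For $\g=F_4$ and $E_8$, the algebra $\U/\tilde I_{\mathrm{Jos}}$ is a quotient of $Y(\g)$ of
Gelfand--Kirillov dimension $22$ and $92$, respectively. It embeds in an algebra of scalar
differential operators in $11$ and $46$ variables, respectively, and so is a domain. No primitive
quotient of $\E(\g)$ has larger dimension.
\end{propn}
\begin{proof}
Theorem \ref{structure} for the Lie algebra $\kk$ embeds $\U(\kk)/I_{\mathrm{Jos}}$ in the
differential operators on $\C^\times\times\C^{s'}$, where $s'=2$ for $sp(6)$ and $s'=16$ for $E_7$.
The same theorem for $\g$ embeds $\U/\tilde I_{\mathrm{Jos}}$ in $\D\tp\U(\kk)/I_{\mathrm{Jos}}$. The
number of variables is $(s+1)+(s'+1)$, that is, $8+3$ or $29+17$. The dimensions $16+6$ and $58+34$
are given by Theorem \ref{P2}, and the last assertion follows from Theorem \ref{main}.
\end{proof}
\noindent
The associated varieties of these ideals are the closures of the orbits $\tilde A_1$ in $F_4$ and
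$2A_1$ in $E_8$, which are the only nilpotent orbits of dimension $22$ and $92$.
\end{parag}

\section*{Appendix}
Let $\s$ be $so(k)$, $k\geq3$, or $sp(k)$. Put $m=[k/2]$, and let $\kappa=k/2-1$ in the orthogonal
case and $\kappa=k/2+1$ in the symplectic case. The space $R(\s)$ does not change when the trace
form is rescaled, so we may take $\ve_1,\ldots,\ve_m$ orthonormal. For related computations, see
\cite{KK2,OO}.
\begin{propA}
The space $R(\s)$ annihilates $L(\nu)$, $\nu=\sum\nu_j\ve_j$, if and only if
\begin{equation}
\label{eqA}
(\nu_j-\nu_{j+1})(\nu_j+\nu_{j+1}+\kappa-j)=0,\qquad 1\leq j<m,
\end{equation}
and, for odd $k$,
\begin{equation}
\label{eqB}
\nu_m(2\nu_m-1)=0.
\end{equation}
For even $k$ the solutions form $2^{m-1}$ lines, one for each direction $(1,\pm1,\ldots,\pm1)$.
For odd $k$ exactly $m+1$ primitive ideals contain $R(\s)$. They are the ideals $\Ann L(\la_j)$,
$0\leq j\leq m$, where $\la_j$ is given by (\ref{laj}) with $n=m$.
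\end{propA}
\begin{proof}
The weights of $\C^k$ have multiplicity one. So the zero weight space of $R(\s)$ is spanned by the
differences of the diagonal entries of the matrix $\sym(x^2)$. For $\gm>0$, the element
$\sym(e_\gm e_{-\gm})$ acts on the highest weight vector by $\frac12(\nu,\gm)$. Therefore the
diagonal entry at a weight $\bt$ acts on it by
$$
P_\bt(\nu)=(\nu,\bt)^2+\frac12\sum_{\gm>0}n_{\gm,\bt}\,(\nu,\gm),
$$
where $n_{\gm,\bt}$ is the eigenvalue of $e_\gm e_{-\gm}+e_{-\gm}e_\gm$ on the $\bt$-weight space of
$\C^k$. For $\bt\not=0$ we have $n_{\gm,\bt}=|(\gm,\bt)|$. For odd $k$, the number $n_{\gm,0}$ is $2$
if $\gm$ is one of the $\ve_j$, and $0$ otherwise. This gives
$$
P_{\pm\ve_j}(\nu)=\nu_j^2+(\kappa+1-j)\nu_j+\sum_{l<j}\nu_l,\qquad P_0(\nu)=\sum_{l=1}^m\nu_l.
$$
The difference $P_{\ve_j}-P_{\ve_{j+1}}$ is the left-hand side of (\ref{eqA}), and for odd $k$ we have
$P_{\ve_m}-P_0=\nu_m(\nu_m-\frac12)$. By Lemma \ref{hw}, this proves the first assertion.

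Each equation (\ref{eqA}) offers two expressions for $\nu_j$ through $\nu_{j+1}$, with slopes $1$ and
$-1$. This proves the assertion for even $k$ and shows that there are at most $2^m$ solutions for
odd $k$.

Let $k$ be odd. The weights $\la_j$ are solutions, and
$$
\la_j+\rho=\bigl(j,\,j-1,\ldots,1,\;m-j-\tfrac12,\ldots,\tfrac32,\,\tfrac12\bigr).
$$
Their central characters are distinct. Recall that $L(\nu)$ and $L\bigl(s_\al(\nu+\rho)-\rho\bigr)$
have the same annihilator if $\al$ is a simple root with $\langle\nu,\al^\vee\rangle\not\in\Z$,
\cite[Kapitel 5]{Ja}. So interchanging an integer coordinate of $\nu+\rho$ with an adjacent
non-integer one preserves the annihilator. Starting from $\la_j$ and shuffling the two strings of
coordinates, we obtain $\binom mj$ solutions with the annihilator $\Ann L(\la_j)$. Since
$\sum_j\binom mj=2^m$, there are no other solutions, and Duflo's theorem completes the proof.
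\end{proof}

\end{document}
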